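\documentclass{siamltex}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{On the Uniform Large Deviation Principle for Parallel Tempering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parallel tempering runs copies of a Markov process at several temperatures and exchanges their positions at a prescribed rate. Dupuis, Liu, Plattner and Doll justified its infinite swapping limit by a large deviation principle in which the swap rate and the time horizon tend to infinity together. Their theorem concerns two temperatures and reversible jump kernels with bounded densities on a compact set. We consider any number of temperatures and any Polish state space. Assuming only ergodicity, we prove the local form of the principle for all reversible dynamics and for all jump dynamics with bounded rates. For reversible dynamics we give a necessary and sufficient condition for the full principle. For Langevin diffusions the condition is that the generator at the highest temperature have discrete spectrum. The full principle is also proved for a class of nonreversible dynamics and for underdamped Langevin dynamics. A counterexample on the torus shows that it does not extend to all Markov dynamics, even in local form.
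\end{abstract}

\section{Introduction}

Averages with respect to a Gibbs measure are commonly estimated by time averages of a Markov process that leaves the measure invariant. At low temperature such a process seldom crosses the barriers between the wells of the potential $V$, and the estimates converge slowly. Parallel tempering \cite{gey,swewan} addresses this by running $K$ replicas at temperatures $\tau_1\leq\cdots\leq\tau_K$, for instance the diffusions
\begin{equation}
dX_i=-\nabla V(X_i)\,dt+\sqrt{2\tau_i}\,dW_i,\qquad i=1,\ldots,K,
\label{eq:langevin}
\end{equation}
and letting them exchange positions by a Metropolis rule at rate $a$.

Dupuis, Liu, Plattner and Doll \cite{dlpd} compared such schemes through the large deviation rate function $I^a$ of the occupation measure $\eta_T^a$ on $[0,T]$. For reversible dynamics $I^a$ increases with $a$ to a limit $I^\infty$, and they constructed a scheme, called infinite swapping, that attains this limit. The comparison sends $T$ to infinity before $a$. To know that it describes a simulation in which both are large, one needs a \emph{uniform} large deviation principle (LDP), that is, an LDP for $\eta_T^{a_T}$ with rate $I^\infty$ for every choice of $a_T\to\infty$. This is the main theorem of their paper \cite[Theorem 4.1]{dlpd}. It is proved for two temperatures and a pure jump process on a compact convex set, with kernels that are reversible, Feller, and have bounded densities. For the diffusions (\ref{eq:langevin}) the uniform LDP is formulated there under a growth condition on $V$, and no proof is given.

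For a single Markov process, the theory of Donsker and Varadhan \cite{donvar1,donvar3} has been extended to an $L^2$ setting by Wu \cite{wu} and by Jain and Krylov \cite{jaikry}. In particular, Wu relates the LDP to uniform integrability. Dupuis and Liu \cite{dupliu} identify the rate function of reversible jump processes on a compact space. Later work on large deviations for parallel tempering holds the swap rate fixed, either at a finite value \cite{chen,luvan} or at $a=\infty$ on a finite state space \cite{doldupnyq}. D\'{\i}az-P\'erez and Mulet \cite{diamul} study the limit $a\to\infty$ for general dynamics, in the sense of convergence in distribution. We know of no improvement of \cite[Theorem 4.1]{dlpd} for the joint limit. That theorem does not cover diffusions, nonreversible dynamics or unbounded state spaces. Nor does it cover Metropolis kernels on a continuous space, since rejected moves produce an atom.

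This paper has two aims. The first is to settle the reversible case. We show that the uniform LDP always holds in local form, provided the scheme is ergodic, and we find necessary and sufficient conditions for its stronger forms (Theorem \ref{thm:rev}). For independent replicas it is enough that the replica at the highest temperature satisfy an LDP when run by itself (Theorem \ref{thm:hot}). For (\ref{eq:langevin}) this is also necessary, and we obtain the diffusion result formulated in \cite{dlpd} under the weakest possible condition on $V$ (Theorem \ref{thm:diff}).

The second aim is to find out whether reversibility can be dropped. It can for jump processes with bounded rates (Theorem \ref{thm:jump}), under a sector condition together with a condition at the highest temperature (Theorem \ref{thm:sector}), and for underdamped Langevin dynamics (Theorem \ref{thm:kin}). The rate function then has a different form, and infinite swapping can have a smaller rate than no swapping. For arbitrary dynamics the uniform LDP is false (Theorem \ref{thm:counter}). Our conditions in the nonreversible case are sufficient but are not claimed to be necessary, and we do not treat discrete time algorithms.

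The paper is organized as follows. Section \ref{sec:model} introduces the model and the rate functions. Section \ref{sec:rev} treats reversible processes and Section \ref{sec:jump} treats jump processes. Section \ref{sec:indep} concerns independent replicas, and includes the diffusion models and the counterexample. The theorems are proved in an appendix. Its main tool is a lower bound for sequences of Markov processes that requires neither reversibility nor transition densities (Proposition \ref{prop:lower}).

\section{Markov models with multiple temperatures}
\label{sec:model}

\subsection{Model setup}

Let $S$ be a Polish space with a $\sigma$-finite Borel measure $m$. For $i=1,\ldots,K$ let $\mu_i$ be a probability measure with a Borel density $\pi_i:S\to(0,\infty)$ with respect to $m$. Put
\[
\mu\doteq\mu_1\times\cdots\times\mu_K,\qquad
\pi(\bx)\doteq\pi_1(x_1)\cdots\pi_K(x_K),\qquad \bx\in S^K.
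\]
We speak of the \emph{Gibbs case} when $\pi_i\propto e^{-V/\tau_i}$, with $V:S\to\mathbb{R}$ bounded below and $0<\tau_1\leq\cdots\leq\tau_K$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $\nu(\phi)$ for $\int\phi\,d\nu$. The bounded Borel functions on $S^K$ are denoted by $B$, and those with positive infimum by $B_+$. Constants $C$ may change from line to line.

In the absence of swaps the system is a Markov process on $S^K$ with right continuous paths, a Borel transition function and invariant distribution $\mu$. Its coordinates need not be independent. Its generator in $L^2(\mu)$ is $\cL^0$, and the model is \emph{reversible} if $\cL^0$ is self-adjoint.

Let $\Sigma_K$ be the permutation group and $\bx_\sigma\doteq(x_{\sigma(1)},\ldots,x_{\sigma(K)})$. Swaps are proposed from a set $\Sigma=\Sigma^{-1}\subset\Sigma_K$ and have the generator
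\[
\cQ f(\bx)\doteq\sum_{\sigma\in\Sigma}\left(1\wedge\frac{\pi(\bx_\sigma)}{\pi(\bx)}\right)[f(\bx_\sigma)-f(\bx)].
\]
We assume that either $\Sigma=\Sigma_K$, or we are in the Gibbs case and $\Sigma$ contains the adjacent transpositions. Parallel tempering with swap rate $a\in[0,\infty)$ is the process $\bX^a$ obtained by adding these jumps, at $a$ times the above intensities. It has generator $\cL^a\doteq\cL^0+a\cQ$ and occupation measure
\[
\eta_T^a\doteq\frac1T\int_0^T\delta_{\bX^a(t)}\,dt.
\]
Unless stated otherwise, the initial distribution is a fixed $\beta$ with $d\beta/d\mu\in L^2(\mu)$.

A function is \emph{symmetric} if it is invariant under $\Sigma_K$. A probability measure $\nu\ll\mu$ is \emph{balanced} if $d\nu/d\mu$ is symmetric. The model is \emph{ergodic} if every symmetric solution of $\cL^0f=0$ is constant. This is necessary for the stationary process to satisfy $\eta_T^a\to\mu$. The orthogonal projection onto the symmetric functions is the Markov kernel
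\[
\Pi f(\bx)\doteq\sum_{\sigma\in\Sigma_K}w(\bx_\sigma)f(\bx_\sigma),\qquad
w(\bx)\doteq\frac{\pi(\bx)}{\sum_{\sigma\in\Sigma_K}\pi(\bx_\sigma)}.
\]

There is $c\in(0,1)$, depending only on $K$, such that
\begin{equation}
e^{\cQ}\geq c\,\Pi\ \text{ as kernels},\qquad
\langle f,-\cQ f\rangle\geq c\|f-\Pi f\|^2.
\label{eq:doeblin}
\end{equation}
To see this, let $\bx^*$ be a rearrangement of $\bx$ that maximizes $\pi$. In the Gibbs case we take one whose energies are in increasing order. From any rearrangement $\by$ one reaches $\bx^*$ by at most $K^2$ swaps that are accepted with probability one, either directly or by sorting. Hence $e^{\cQ/2}(\by,\bx^*)\geq c_0(K)>0$. Detailed balance gives $e^{\cQ/2}(\bx^*,\bz)\geq c_0\pi(\bz)/\pi(\bx^*)\geq c_0\Pi(\by,\bz)$ for every rearrangement $\bz$, which proves the first inequality. It follows that $e^{\cQ}$ has norm at most $1-c$ on the kernel of $\Pi$. Since $\cQ$ is self-adjoint and $\cQ\Pi=0$, this proves the second.

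\subsection{Three forms of the large deviation principle}

Let $\cP$ be the set of probability measures on $S^K$. We give it the $\sigma$-field and the topology generated by the maps $\nu\mapsto\nu(\phi)$, $\phi\in B$. This is the $\tau$-topology, which is finer than the weak topology. A \emph{basic neighborhood} of $\nu$ is a set $\{\nu':\max_{j\leq k}|\nu'(\phi_j)-\nu(\phi_j)|<\delta\}$ with $\phi_j\in B$.

\begin{definition}
Let $I:\cP\to[0,\infty]$ be $\tau$-lower semicontinuous. Random probability measures $\eta_T$ satisfy, with rate function $I$,
\begin{enumerate}
\item[{\rm(i)}] the \emph{local LDP} if for every $\nu\in\cP$, with $O$ ranging over its basic neighborhoods,
\[
\inf_O\liminf_{T\to\infty}\frac1T\log P\{\eta_T\in O\}
=\inf_O\limsup_{T\to\infty}\frac1T\log P\{\eta_T\in O\}=-I(\nu);
\]
\item[{\rm(ii)}] the \emph{LDP for observables} if for all $k$ and $\bphi\in B^k$ the vectors $\eta_T(\bphi)$ satisfy the LDP in $\mathbb{R}^k$, with rate function the lower semicontinuous regularization of $z\mapsto\inf\{I(\nu):\nu(\bphi)=z\}$;
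\item[{\rm(iii)}] the \emph{full LDP} if the level sets of $I$ are $\tau$-compact and, for measurable $\Gamma\subset\cP$,
\[
-\inf_{\Gamma^\circ}I\leq\liminf_{T\to\infty}\frac1T\log P\{\eta_T\in\Gamma\}
\leq\limsup_{T\to\infty}\frac1T\log P\{\eta_T\in\Gamma\}\leq-\inf_{\bar\Gamma}I.
\]
\end{enumerate}
\end{definition}

Each form implies the preceding one. The full LDP also implies the LDP in the weak topology with compact level sets, which is the notion used in \cite{dlpd}.

\subsection{Rate function and infinite swapping limit}

Let $G_\lambda^a\doteq(\lambda-\cL^a)^{-1}$, $\lambda>0$, be the resolvent kernel of $\bX^a$. Let $G_\lambda^\infty$ be its strong limit in $L^2(\mu)$ as $a\to\infty$. The existence of this limit is part of the conclusion of each theorem that mentions $I^\infty$. For $a\in[0,\infty]$ and $\nu\ll\mu$ define
\begin{equation}
I^a(\nu)\doteq\sup_{\lambda>0,\ h\in B_+}\int\left(\frac{h}{G_\lambda^ah}-\lambda\right)d\nu,
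\label{eq:rate}
\end{equation}
and set $I^a(\nu)\doteq\infty$ for all other $\nu$. For finite $a$ the integrand is $-\cL^au/u$ with $u=G_\lambda^ah$, so this is the Donsker--Varadhan functional. Each $I^a$ is convex and $\tau$-lower semicontinuous. We put
\[
\Lambda^a(\phi)\doteq\sup_{\nu\in\cP}[\nu(\phi)-I^a(\nu)],\qquad\phi\in B.
\]

\begin{remark}
\label{rem:infinite}
{\rm We take each $a_T$ finite, but the value $\infty$ can be allowed, as in \cite{dlpd}. Suppose $\bY$ is a Markov process whose resolvent agrees with $G_\lambda^\infty$ on symmetric functions, as is the case for the infinite swapping processes of \cite{dlpd}. Its weighted occupation measure is given by $\eta_T^\infty(\phi)\doteq T^{-1}\int_0^T\Pi\phi(\bY(t))\,dt$. By (\ref{eq:doeblin}), $G_\lambda^\infty=\Pi G_\lambda^\infty\Pi$. Hence for every $a\leq\infty$ the function $T\mapsto Ee^{T\eta_T^a(\phi)}$ has Laplace transform
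\[
\sum_{k\geq0}\beta\big((G_\lambda^a\phi)^kG_\lambda^a1\big),\qquad\lambda>\|\phi\|_\infty,
\]
where $\phi$ acts by multiplication. These transforms converge as $a\to\infty$, and the functions are locally equicontinuous. Thus $\eta_T^a(\bphi)$ converges in law to $\eta_T^\infty(\bphi)$ for each $T$ and $\bphi\in B^k$. Given $\bphi$, we can therefore replace each infinite $a_T$ by a finite value exceeding $T$ while changing the law by at most $e^{-T^2}$ in the Prohorov metric. The lower bounds and exponential moment bounds proved below hold for all $a_T\to\infty$. They therefore carry over, and so do the principles derived from them.}
\end{remark}

\section{Infinite swapping for reversible processes}
\label{sec:rev}

Suppose the model is reversible. Let $\cE^0(f)\doteq\|(-\cL^0)^{1/2}f\|^2$ be its Dirichlet form, with value $\infty$ off its domain, and set
\[
\cE^a(f)\doteq\cE^0(f)+a\langle f,-\cQ f\rangle,\qquad\cE^\infty\doteq\sup_{a<\infty}\cE^a.
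\]
Thus $\cE^\infty$ equals $\cE^0$ on symmetric functions and is infinite elsewhere. The following theorem makes no assumption of continuity, compactness or existence of transition densities.

\begin{theorem}
\label{thm:rev}
Assume that the model is reversible and ergodic. Then
\begin{equation}
I^a(\nu)=\cE^a\big(\sqrt{d\nu/d\mu}\,\big),\qquad\nu\ll\mu,\quad a\in[0,\infty].
\label{eq:dv}
\end{equation}
In particular, $I^\infty$ equals $I^0$ on balanced measures and is infinite elsewhere. With this rate function, the following statements hold for $\eta_T^{a_T}$.
\begin{enumerate}
\item[{\rm(a)}] The local LDP holds for every $a_T\to\infty$.
\item[{\rm(b)}] The LDP for observables holds for every $a_T\to\infty$ if and only if $\Lambda^a(\phi)\to\Lambda^\infty(\phi)$ as $a\to\infty$ for all $\phi\in B$.
\item[{\rm(c)}] The full LDP holds for every $a_T\to\infty$ if and only if, whenever $a_n\to\infty$,
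\begin{equation}
\sup_n\big[\|f_n\|^2+\cE^{a_n}(f_n)\big]<\infty\ \Longrightarrow\ \{f_n^2\}\text{ is uniformly $\mu$-integrable}.
\label{eq:ui}
\end{equation}
\end{enumerate}
\end{theorem}

Formula (\ref{eq:dv}) is classical for finite $a$ \cite{donvar1,jaikry,wu}. When $K=1$ there are no swaps, and part (c) reduces to Wu's criterion \cite{wu}. The condition in (b) is not automatic, as the next example shows.

\begin{example}
{\rm Let $K=2$ and $S=\{0\}\cup\{j,j':j\geq1\}$. Let $\mu_1=\mu_2=m$ charge every point, with $m(j')=m(j)/j$. The replicas are independent jump processes with Dirichlet forms
\[
\cE_1(g)=\sum_{j\geq1}m(j)[g(j)-g(j')]^2,\qquad
\cE_2(g)=\sum_{j\geq1}m(j)[g(j')-g(0)]^2.
\]
Let $\phi$ be the indicator that $x_1$ or $x_2$ lies in $\{1,2,\ldots\}$. The function $f=1_{\{j,j'\}}(x_1)+1_{\{j\}}(x_2)$ satisfies $\|f\|^2\geq m(j)$, $\cE^a(f)\leq am(j')$ and $\mu((1-\phi)f^2)\leq m(j')$. Letting $j\to\infty$ gives $\Lambda^a(\phi)=1$ for all finite $a$.

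On the other hand, $m((g-g(0))^2)\leq3[\cE_1(g)+\cE_2(g)]$. On a symmetric function both forms act in each variable, so $\mathrm{Var}_\mu(f)\leq6\cE^\infty(f)$. Hence the model is ergodic, and $\Lambda^\infty(\phi)<1$ because $\mu(\phi)<1$. The LDP for observables therefore fails for some $a_T\to\infty$.}
\end{example}

\section{Infinite swapping for general jump kernels}
\label{sec:jump}

The jump rates in the last example are unbounded. Suppose now that they are bounded. After a linear change of time,
\begin{equation}
\cL^0f=\alpha f-f,
\label{eq:jump}
\end{equation}
where $\alpha$ is a Markov kernel on $S^K$ with $\mu\alpha=\mu$. The model of \cite{dlpd} has $\alpha=\alpha_1\otimes\alpha_2$. The infinite swapping process jumps at rate one according to $\sum_\sigma w(\by_\sigma)\alpha(\by_\sigma,d\bz_\sigma)$, and this kernel acts on symmetric functions as $\Pi\alpha$.

\begin{theorem}
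\label{thm:jump}
Assume that the model {\rm(\ref{eq:jump})} is ergodic, and let $a_T\to\infty$. Then
\begin{equation}
I^\infty(\nu)=\sup\left\{\int\left(1-\frac{\alpha u}{u}\right)d\nu:\ u\in B_+\text{ symmetric}\right\}
\label{eq:jumprate}
\end{equation}
if $\nu$ is balanced, and $I^\infty(\nu)=\infty$ otherwise.
\begin{enumerate}
\item[{\rm(a)}] $\eta_T^{a_T}$ satisfies the local LDP with rate function $I^\infty$.
\item[{\rm(b)}] Suppose that either $\alpha$ is reversible, or $\alpha(\bx,\cdot)\leq C\mu$ for all $\bx$. Then the LDP for observables holds. If in addition $S$ is compact, the LDP holds in the weak topology, with rate function the weakly lower semicontinuous regularization of $I^\infty$.
\item[{\rm(c)}] Suppose that $\alpha(\bx,\cdot)\leq C\mu$ for all $\bx$, that $S$ is compact, that $\pi$ is continuous and that $\mu$ has full support. Then this LDP in the weak topology holds from every initial point.
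\item[{\rm(d)}] If the support of $\mu$ is not compact, no LDP with compact level sets holds in the weak topology.
\end{enumerate}
\end{theorem}

For continuous positive densities $\pi_i$, part (c) is \cite[Theorem 4.1]{dlpd} with any number of temperatures and without reversibility or the Feller property. Remark \ref{rem:infinite} applies here from every initial point, since the resolvents converge in the supremum norm. Part (b) covers all ergodic Metropolis--Hastings kernels on any state space. It is suggested in \cite[Section 8.1]{dlpd} that compactness can be replaced by a growth condition on $V$. Part (d) shows that this is not possible for the notion of LDP used there, and the LDP for observables is what remains true.

\begin{example}
{\rm Without reversibility, infinite swapping need not increase the rate. Let $K=2$, let $S=\mathbb{Z}/3\mathbb{Z}$, and let $\mu$ be uniform. The kernel $\alpha$ either adds one to $x_1$ or subtracts one from $x_2$, with equal probabilities. Let $\nu$ be uniform on $\{0,1\}^2$. No cycle of $\alpha$ stays in this set, so $\alpha u/u$ can be made arbitrarily small on it and $I^0(\nu)=1$. On symmetric functions $\Pi\alpha$ is the simple random walk on $S^2$, and (\ref{eq:jumprate}) gives $I^\infty(\nu)=1/2$.}
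\end{example}

\section{Models with independent replicas}
\label{sec:indep}

Throughout this section we are in the Gibbs case, and between swaps the replicas are independent Markov processes. The $i$th has invariant distribution $\mu_i$ and generator $\cL_i$ in $L^2(\mu_i)$. If it is reversible, its Dirichlet form is denoted by $\cE_i$.

\subsection{The role of the highest temperature}

The purpose of swapping is to pass the mobility of the hottest replica on to the others. For the uniform LDP this takes the following form.

\begin{theorem}
\label{thm:hot}
Assume that all replicas are reversible and that the $K$th is ergodic. If the occupation measure of the $K$th replica, run by itself from $\mu_K$, satisfies the full LDP, then $\eta_T^{a_T}$ satisfies the full LDP with rate function $I^\infty$ for every $a_T\to\infty$. If $\cE_i\leq C\cE_K$ for all $i$, the converse is also true.
\end{theorem}

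The colder replicas need not be ergodic, and may even be frozen. For nonreversible dynamics we use a stronger condition at the highest temperature. We suppose that there are an orthonormal basis $1=e_0,e_1,\ldots$ of $L^2(\mu_K)$ and numbers $0<\kappa_1\leq\kappa_2\leq\cdots$, tending to infinity if the basis is infinite, such that
\begin{equation}
-\mu_K(g\,\cL_Kg)\geq\sum_{j\geq1}\kappa_j\,\mu_K(ge_j)^2
\label{eq:hot}
\end{equation}
on the domain of $\cL_K$. For a reversible replica this says that it is ergodic and has discrete spectrum. Recall that $\cL_i$ satisfies the \emph{sector condition} if, on its domain,
\[
\mu_i(g\,\cL_if)^2\leq C\,\mu_i(f^2-f\cL_if)\,\mu_i(g^2-g\cL_ig).
\]

\begin{theorem}
\label{thm:sector}
Assume {\rm(\ref{eq:hot})}, and let the other replicas be arbitrary.
\begin{enumerate}
\item[{\rm(a)}] Every sequence $a_n\to\infty$ has a subsequence along which the resolvents converge in operator norm. Along it, $\eta_{T_n}^{a_n}$ satisfies the full LDP for every $T_n\to\infty$. The rate function is given by {\rm(\ref{eq:rate})} with the limit resolvent.
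\item[{\rm(b)}] If each $\cL_i$ satisfies the sector condition, then $\eta_T^{a_T}$ satisfies the full LDP with rate function $I^\infty$ for every $a_T\to\infty$.
\end{enumerate}
\end{theorem}

The sector condition holds for self-adjoint generators and for bounded generators. It also holds when a drift $J\nabla V$, with $J$ a constant antisymmetric matrix, is added to (\ref{eq:langevin}), as in \cite{reyspi}.

\subsection{Diffusion models}

Let $V\in C^2(\mathbb{R}^d)$ be bounded below, with $e^{-V/\tau_K}$ integrable. The diffusions (\ref{eq:langevin}) are then nonexplosive and reversible, and $\cE_i(g)=\tau_i\int|\nabla g|^2d\mu_i$ on the weighted Sobolev space $H^1(\mu_i)$. For balanced $\nu$, (\ref{eq:dv}) becomes
\[
I^\infty(\nu)=\sum_{i=1}^K\tau_i\int\big|\nabla_{x_i}\sqrt{d\nu/d\mu}\,\big|^2d\mu.
\]
(For $K=2$ this is twice the expression $J_0$ displayed in \cite[Section 2.3]{dlpd}.)

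\begin{theorem}
\label{thm:diff}
Consider {\rm(\ref{eq:langevin})}, started from $\beta$ or from any point, and let $a_T\to\infty$. If $\cL_K$ has discrete spectrum, then $\eta_T^{a_T}$ satisfies the full LDP with rate function $I^\infty$. If not, it satisfies no LDP with compact level sets, even in the weak topology.
\end{theorem}

The growth condition of \cite{dlpd} is that $\nabla V(x)\cdot x/|x|\to\infty$ as $|x|\to\infty$. It implies that the spectrum is discrete. Indeed, if $u>0$ is smooth and equals $e^{|x|}$ outside a ball, then $-\cL_Ku/u\to\infty$. Since $\int(-\cL_Ku/u)g^2d\mu_K\leq\cE_K(g)$, the claim follows from Rellich's theorem. Discreteness of the spectrum survives bounded perturbations of $V$, so the theorem also covers potentials such as $x^2+\sin(x^3)$, which violate the growth condition.

Molecular simulations often use underdamped dynamics, which satisfy neither (\ref{eq:hot}) nor the sector condition. Let $\mathbb{T}\doteq\mathbb{R}/2\pi\mathbb{Z}$, $S=\mathbb{T}^d\times\mathbb{R}^d$ and $V(q,p)=U(q)+|p|^2/2$, with $U$ smooth, and let
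\begin{equation}
\cL_i=p\cdot\nabla_q-(\nabla U(q)+p)\cdot\nabla_p+\tau_i\Delta_p.
\label{eq:kin}
\end{equation}
A swap exchanges both positions and momenta.

\begin{theorem}
\label{thm:kin}
For the model {\rm(\ref{eq:kin})}, $\eta_T^{a_T}$ satisfies the full LDP with rate function $I^\infty$ for every $a_T\to\infty$.
\end{theorem}

\subsection{A model with no uniform principle}

The passage to a subsequence in Theorem \ref{thm:sector}(a) cannot be avoided. Take $K=2$, $S=\mathbb{T}^2$ and $V=0$, so that every swap is accepted. Let $\cL_2=\Delta$. The first replica follows the continuous, measure preserving flow
\begin{equation}
(y,z)\mapsto(y+\psi(z+t)-\psi(z),\,z+t),\qquad
\psi(z)\doteq\sum_{j\geq1}r_j^{-1/4}\cos(r_jz),
\label{eq:flow}
\end{equation}
where $r_j\doteq2^{4^j}$. Swapping at rate $a$ turns the increments of $\psi$ on the scale $1/a$ into extra diffusion in $y$, and the amount of this diffusion oscillates as $a$ grows.

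\begin{theorem}
\label{thm:counter}
For this model with $a_T=T$, there is no rate function for which $\eta_T^{a_T}$ satisfies the local LDP, or the LDP in the weak topology.
\end{theorem}

\section{Appendix}

\subsection{Preliminary results}

The first lemma collects standard consequences of convexity. For random probability measures $\eta_T$, let
\[
\bar\Lambda(\phi)\doteq\limsup_{T\to\infty}\frac1T\log Ee^{T\eta_T(\phi)},\qquad
\bar\Lambda^*(\nu)\doteq\sup_{\phi\in B}[\nu(\phi)-\bar\Lambda(\phi)].
\]
When $\beta\ll\mu$ our processes spend no time in a given $\mu$-null set, so that $\bar\Lambda^*(\nu)=\infty$ unless $\nu\ll\mu$.

\begin{lemma}
\label{lem:combine}
Let $I:\cP\to[0,\infty]$ be convex and $\tau$-lower semicontinuous. Suppose that for every $\nu$ and every basic neighborhood $O$ of $\nu$,
\begin{equation}
\liminf_{T\to\infty}\frac1T\log P\{\eta_T\in O\}\geq-I(\nu).
\label{eq:lower}
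\end{equation}
\begin{enumerate}
\item[{\rm(a)}] If $\bar\Lambda^*\geq I$, then $\bar\Lambda^*=I$ and the local LDP holds.
\item[{\rm(b)}] If $\bar\Lambda(\phi)\leq\sup_\nu[\nu(\phi)-I(\nu)]$ for all $\phi\in B$, then the LDP for observables holds. If $S$ is compact and this inequality holds for continuous $\phi$, then the LDP holds in the weak topology, with the weakly lower semicontinuous regularization of $I$.
\item[{\rm(c)}] If $\bar\Lambda^*\geq I$, and $\bar\Lambda(k1_{A_j})\to0$ whenever $k>0$ and $A_j\downarrow\emptyset$, then the full LDP holds.
\item[{\rm(d)}] The rate function of any LDP for $\eta_T$ in the weak topology is at most $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Chebyshev's inequality gives the local upper bound with rate $\bar\Lambda^*$, which proves (a). By a finite covering it also gives the upper bound on compact sets \cite[Theorem 4.5.3]{demzei}. For (b), apply this in a compact subset of $\mathbb{R}^k$, or in $\cP$ with the weak topology. The biconjugate of a nonnegative convex function is its lower semicontinuous regularization, and regularization does not change infima over open sets.

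For (c), apply it in the space of finitely additive probability measures, which is compact in the topology generated by $B$. If $\bar\Lambda^*(\nu)<\infty$, the inequality $k\nu(A_j)\leq\bar\Lambda^*(\nu)+\bar\Lambda(k1_{A_j})$ shows that $\nu$ is countably additive. Thus the compact level sets of $\bar\Lambda^*$ lie in $\cP$, where $\bar\Lambda^*=I$.

For (d), compare (\ref{eq:lower}) with the upper bound on weakly closed neighborhoods of $\nu$.
\end{proof}

The next lemma is a duality of Donsker and Varadhan \cite{donvar3}. We include a proof because our kernels are only measurable. Let $R(\cdot\|\cdot)$ denote relative entropy, and for a Markov kernel $p$ let
\[
J_p(\nu)\doteq\sup_{h\in B_+}\int\log\frac{h}{ph}\,d\nu.
\]

\begin{lemma}
\label{lem:dual}
Suppose that $\mu p=\mu$, $\nu\ll\mu$ and $J\doteq J_p(\nu)<\infty$. Then there is a probability measure $\gamma$ on $S^K\times S^K$ with both marginals equal to $\nu$ and $R(\gamma\|\nu\otimes p)\leq J$.
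\end{lemma}

\begin{proof}
The set $\mathcal{C}\doteq\{\gamma:R(\gamma\|\nu\otimes p)\leq J\}$ is convex and weakly compact in $L^1(\nu\otimes p)$. The pairs of marginals of its elements therefore form a closed convex subset of $L^1(\mu)^2$. Suppose that $(\nu,\nu)$ is not among them. By separation there are $\phi_1,\phi_2\in B$ such that
\[
\Phi(\bx,\by)\doteq\phi_1(\bx)+\phi_2(\by)-\nu(\phi_1+\phi_2)
\]
satisfies $\gamma(\Phi)\leq-1$ on $\mathcal{C}$. Let $F(t)\doteq\log(\nu\otimes p)(e^{t\Phi})$. Then $F'(0)\leq-1$, and Jensen's inequality gives $F(t)\geq\nu(\log pe^{t\phi_2}-t\phi_2)\geq-J$. Hence $F'(t)=-1/2$ for some $t>0$. The measure $\gamma=e^{t\Phi-F(t)}\nu\otimes p$ has relative entropy $tF'(t)-F(t)\leq J$, yet $\gamma(\Phi)=-1/2$. This is a contradiction.
\end{proof}

Since $\log s\leq s-1$, the definition (\ref{eq:rate}) gives
\begin{equation}
\lambda J_{\lambda G_\lambda^a}(\nu)\leq I^a(\nu),\qquad\lambda>0,\quad a\in[0,\infty].
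\label{eq:JI}
\end{equation}

\subsection{Lower bound}

As in \cite{donvar3,dupell,dlpd}, we change to a controlled chain, and make that chain ergodic by mixing in a small multiple of the original one. The difficulty is that the chain now depends on the time horizon, so the ergodic theorem does not apply. We replace it by a comparison of Dirichlet forms.

\begin{proposition}
\label{prop:lower}
Let $a_n\in[0,\infty)$ and $T_n\to\infty$, and let the initial distributions $\beta_n$ converge in total variation to some $\beta\ll\mu$. Assume that for $f_n$ in the domain of $\cL^0$,
\begin{equation}
\sup_n\|f_n\|_\infty<\infty,\ \ \|\cL^{a_n}f_n\|\to0\ \Longrightarrow\ f_n-\mu(f_n)\to0\text{ weakly in }L^2(\mu).
\label{eq:erg}
\end{equation}
Let $\nu\ll\mu$ and $b<\infty$ satisfy $\limsup_n\lambda J_{\lambda G_\lambda^{a_n}}(\nu)\leq b$ for all $\lambda>0$. Then for every basic neighborhood $O$ of $\nu$,
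\[
\liminf_{n\to\infty}\frac1{T_n}\log P\{\eta_{T_n}^{a_n}\in O\}\geq-b.
\]
\end{proposition}

\begin{proof}
\emph{The controlled chain.} Let $\bar\nu\doteq(1-\varepsilon)\nu+\varepsilon\mu$. We can choose $\varepsilon,\delta\in(0,1)$ and $\phi_1,\ldots,\phi_k$ bounded by one so that $O$ contains every $\nu'$ with $\max_j|\nu'(\phi_j)-\bar\nu(\phi_j)|<4\delta$. Fix $\lambda>4b/\delta^2$. Let $t_0=0$, and let $t_1<t_2<\cdots$ be an independent Poisson process of rate $\lambda$. Then $Z_l\doteq\bX^{a_n}(t_l)$ is a Markov chain with kernel $p_n\doteq\lambda G_\lambda^{a_n}$. Put $N\doteq\lceil\lambda T_n\rceil$ and $J_n\doteq J_{p_n}(\nu)$.

For large $n$, take $\gamma_n$ from Lemma \ref{lem:dual} and factor
\[
(1-\varepsilon)\gamma_n+\varepsilon\,\mu\otimes p_n=\bar\nu\otimes\bar p_n.
\]
The kernel $\bar p_n$ preserves $\bar\nu$. By joint convexity of relative entropy, its running cost $\xi_n(\bx)\doteq R(\bar p_n(\bx,\cdot)\|p_n(\bx,\cdot))$ satisfies $\bar\nu(\xi_n)\leq J_n$.

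\emph{Almost invariant functions.} We claim that for uniformly bounded $g_n$,
\begin{equation}
\bar\nu(|g_n-\bar p_ng_n|)\to0\ \Longrightarrow\ \int(g_n-\mu(g_n))\theta\,d\mu\to0\quad\text{for all }\theta\in L^1(\mu).
\label{eq:almost}
\end{equation}
Indeed, since $\varepsilon\mu\otimes p_n\leq\bar\nu\otimes\bar p_n$,
\[
\varepsilon\|g_n-p_ng_n\|^2\leq\iint[g_n(\by)-g_n(\bx)]^2\,\bar\nu(d\bx)\bar p_n(\bx,d\by)
=2\bar\nu\big(g_n(g_n-\bar p_ng_n)\big)\to0.
\]
The functions $f_n\doteq p_ng_n$ satisfy $\cL^{a_n}f_n=\lambda(f_n-g_n)\to0$. The claim follows from (\ref{eq:erg}) and uniform boundedness.

\emph{Law of large numbers.} Let $\phi=\phi_j-\bar\nu(\phi_j)$. For the stationary chain with kernel $\bar p_n$, the second moment of $N^{-1}\sum_{l=1}^N\phi(Z_l)$ is $\bar\nu(\phi g_n)$, where
\[
g_n\doteq\frac1N\phi+\sum_{l=1}^{N-1}\frac{2(N-l)}{N^2}\,\bar p_n^{\,l}\phi.
\]
Summation by parts gives $\|g_n-\bar p_ng_n\|_\infty\leq C/N$, so the second moment tends to zero by (\ref{eq:almost}). Let
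\[
A_n\doteq\Big\{\max_j\Big|\frac1N\sum_{l=1}^N\phi_j(Z_l)-\bar\nu(\phi_j)\Big|<\delta\Big\},
\]
and let $\bar P_{\bx}$ be the law of the controlled chain started at $\bx$. Then $\bar P_{\bx}(A_n)\to1$ in $\bar\nu$-measure, and hence in $\beta$-measure.

\emph{The cost.} By the chain rule, the relative entropy of the first $N$ steps under $\bar P_{\bx}$ with respect to $P_{\bx}$ is $NH_n(\bx)$, where $H_n\doteq N^{-1}\sum_{l=0}^{N-1}\bar p_n^{\,l}\xi_n$. We have
\[
\bar\nu(H_n)\leq J_n,\qquad\bar\nu(|H_n-\bar p_nH_n|)\leq2J_n/N.
\]
Fix $b'>b$ and now let $g_n\doteq H_n\wedge(b'/\lambda)$. By concavity, $\bar p_ng_n-g_n\leq|\bar p_nH_n-H_n|$. The left side has $\bar\nu$-integral zero, so $\bar\nu(|g_n-\bar p_ng_n|)\leq4J_n/N$. By (\ref{eq:almost}),
\[
\beta(g_n)=\bar\nu(g_n)+o(1)\leq b/\lambda+o(1),
\]
and therefore $\liminf_n\beta\{H_n<b'/\lambda\}\geq1-b/b'>0$.

It follows that for each $s\in(0,1)$, the set of $\bx$ with $H_n(\bx)<b'/\lambda$ and $\bar P_{\bx}(A_n)>s$ has $\beta_n$-measure bounded away from zero for large $n$. On this set, the entropy inequality
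\[
NH_n(\bx)\geq-\bar P_{\bx}(A_n)\log P_{\bx}(A_n)-\log2
\]
gives $\log P_{\bx}(A_n)\geq-(Nb'/\lambda+\log2)/s$. Letting $n\to\infty$, and then $s\uparrow1$ and $b'\downarrow b$, we obtain
\begin{equation}
\liminf_{n\to\infty}\frac1{T_n}\log P(A_n)\geq-b.
\label{eq:chain}
\end{equation}

\emph{Return to continuous time.} Let $|\phi|\leq1$ and condition on the path of $\bX^{a_n}$. The logarithmic moment generating function of
\[
\sum_{l\geq1:\,t_l\leq T_n}\phi(Z_l)-\lambda T_n\eta_{T_n}^{a_n}(\phi)
\]
at $s\in[-1,1]$ is $\lambda T_n\eta_{T_n}^{a_n}(e^{s\phi}-1-s\phi)\leq\lambda T_ns^2$. This variable thus exceeds $\delta\lambda T_n$ in modulus with probability at most $2e^{-\lambda\delta^2T_n/4}$. Apply this to $\phi_1,\ldots,\phi_k$ and to the constant $1$. Outside the exceptional events,
\[
\Big|\frac1N\sum_{l=1}^N\phi_j(Z_l)-\eta_{T_n}^{a_n}(\phi_j)\Big|\leq2\delta+\frac2N,
\]
so for large $n$ the event $A_n$ implies $\eta_{T_n}^{a_n}\in O$. Since $\lambda\delta^2/4>b$, the result follows from (\ref{eq:chain}).
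\end{proof}

Condition (\ref{eq:erg}) holds for every ergodic model that is reversible or of the form (\ref{eq:jump}), provided $\inf_na_n>0$. Indeed, if $\cL^{a_n}f_n\to0$ with $f_n$ bounded, then the nonnegative quantities $\langle f_n,-\cL^0f_n\rangle$ and $\langle f_n,-\cQ f_n\rangle$ both tend to zero. Any weak limit point $f$ is symmetric by (\ref{eq:doeblin}). It satisfies $\cL^0f=0$, by weak lower semicontinuity of $\cE^0$ in the first case, and by $\|f_n-\alpha f_n\|^2\leq2\langle f_n,f_n-\alpha f_n\rangle$ in the second. Hence $f$ is constant.

\subsection{Proof of Theorem \ref{thm:rev}}

\subsubsection{The rate function}

The operators $G_\lambda^a$ are self-adjoint, nonnegative and decreasing in $a$, so they converge strongly. Let $\nu=f^2\mu$ with $f\geq0$. Let $a<\infty$, $P_t\doteq e^{t\cL^a}$ and $u\doteq G_\lambda^ah$ with $h\in B_+$. Reversibility and the arithmetic-geometric mean inequality give $\int f^2(P_tu/u)\,d\mu\geq\langle f,P_tf\rangle$. Hence
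\[
\int\frac{u-P_tu}{tu}\,d\nu\leq\frac1t\langle f,f-P_tf\rangle\leq\cE^a(f).
\]
As $t\to0$ the integrand converges to $h/u-\lambda$, boundedly and in measure. This proves $I^a(\nu)\leq\cE^a(f)$. The same inequality for $a=\infty$ follows by letting $a\to\infty$ with $h$ and $\lambda$ fixed.

For the converse let $a\leq\infty$, $p\doteq\lambda G_\lambda^a$ and $h_k\doteq(f\vee k^{-1})\wedge k$. Since $s-1\geq1-1/s$,
\[
\frac{I^a(\nu)}{\lambda}\geq\int f^2\Big(1-\frac{ph_k}{h_k}\Big)d\mu
\geq\|f\|^2-\langle f,ph_k\rangle-\int_{\{f>k\}}f^2d\mu.
\]
Letting $k\to\infty$ and using the monotonicity of the resolvents, we obtain $I^a(\nu)\geq\lambda\langle f,f-\lambda G_\lambda^{a'}f\rangle$ for every finite $a'\leq a$. The right side tends to $\cE^{a'}(f)$ as $\lambda\to\infty$. This proves (\ref{eq:dv}).

\subsubsection{Parts (a) and (b)}

Since $I^a\leq I^\infty$, Proposition \ref{prop:lower} and (\ref{eq:JI}) give the lower bound (\ref{eq:lower}) with $I^\infty$. By (\ref{eq:dv}) and $\cE^a(|f|)\leq\cE^a(f)$, the number $\Lambda^a(\phi)$ is the top of the spectrum of $\cL^a+\phi$. The Feynman--Kac formula thus gives
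\begin{equation}
Ee^{T\eta_T^a(\phi)}\leq\|d\beta/d\mu\|\,\|e^{T(\cL^a+\phi)}1\|\leq Ce^{T\Lambda^a(\phi)}.
\label{eq:fk}
\end{equation}
As $\Lambda^a$ decreases in $a$, we have $\bar\Lambda\leq\Lambda^a$ for every finite $a$. The integrands $W$ in (\ref{eq:rate}) satisfy $\Lambda^a(W)\leq0$, so $\bar\Lambda^*\geq\sup_{a<\infty}I^a=I^\infty$. Lemma \ref{lem:combine} now gives (a) and the sufficiency in (b).

For a constant swap rate $a>0$, the same argument gives the LDP for observables with rate $I^a$. By Varadhan's lemma, $T^{-1}\log Ee^{T\eta_T^a(\phi)}\to\Lambda^a(\phi)$. Given $\phi$, we may let $a_T\to\infty$ so slowly that $T^{-1}\log Ee^{T\eta_T^{a_T}(\phi)}\to\lim_a\Lambda^a(\phi)$. If the LDP for observables holds for this choice, the limit must be $\Lambda^\infty(\phi)$. This proves the necessity.

\subsubsection{Part (c)}

Assume (\ref{eq:ui}). We show that if $\phi_n\to\phi$ boundedly and pointwise, then
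\begin{equation}
\limsup_{n\to\infty}\Lambda^n(\phi_n)\leq\Lambda^\infty(\phi).
\label{eq:usc}
\end{equation}
Choose $\nu_n$ with $\nu_n(\phi_n)-I^n(\nu_n)\geq\Lambda^n(\phi_n)-1/n$. The values $I^n(\nu_n)$ are bounded, so the densities of $\nu_n$ are uniformly integrable. By the Dunford--Pettis theorem, every subsequence has a further subsequence along which $\nu_n\to\nu$ in the $\tau$-topology and $\nu_n(\phi_n)\to\nu(\phi)$. Along it,
\[
I^a(\nu)\leq\liminf I^a(\nu_n)\leq\liminf I^n(\nu_n)
\]
for every finite $a$, and hence $I^\infty(\nu)\leq\liminf I^n(\nu_n)$. This proves (\ref{eq:usc}). Taking $\phi_n=k1_{A_n}$ with $A_n\downarrow\emptyset$ verifies the hypothesis of Lemma \ref{lem:combine}(c).

Conversely, suppose that the full LDP holds for every $a_T\to\infty$ and that (\ref{eq:ui}) fails. After normalizing and passing to a subsequence, we find $\varepsilon>0$, $a_n\to\infty$, measures $\nu_n$ and sets $D_n$ with
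\[
I^{a_n}(\nu_n)\leq C,\qquad\mu(D_n)\leq2^{-n},\qquad\nu_n(D_n)\geq\varepsilon.
\]
Let $A_j\doteq\bigcup_{n\geq j}D_n$. By (b), $\Lambda^\infty(k1_{A_j})=\lim_n\Lambda^{a_n}(k1_{A_j})\geq k\varepsilon-C$ for all $j$ and $k$. But $\Lambda^\infty(k1_{A_j})\leq k\sup\{\nu(A_j):I^\infty(\nu)\leq k\}$. The level set is $\tau$-compact and the $A_j$ decrease to a null set, so the supremum tends to zero by Dini's theorem. This is a contradiction when $k>C/\varepsilon$.

\subsection{Proof of Theorem \ref{thm:jump}}

\subsubsection{Comparison of resolvents}

Iterating (\ref{eq:doeblin}) gives $e^{t\cQ}\geq[1-(1-c)^{\lfloor t\rfloor}]\Pi$. For large $a$, therefore,
\[
(\lambda+1-a\cQ)^{-1}=\int_0^\infty e^{-(\lambda+1)t}e^{at\cQ}\,dt
\geq\Big(\frac1{\lambda+1}-\frac1{ca}\Big)\Pi=\frac{\Pi}{\lambda_a+1},
\]
where the last equality defines $\lambda_a$, and $\lambda_a\downarrow\lambda$ as $a\to\infty$. Put $G_\lambda^\infty\doteq(\lambda+1-\Pi\alpha)^{-1}\Pi$. Expanding $G_\lambda^a=(\lambda+1-a\cQ-\alpha)^{-1}$ in powers of $\alpha$, we obtain
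\begin{equation}
G_\lambda^a\geq G_{\lambda_a}^\infty\quad\text{as kernels}.
\label{eq:dom}
\end{equation}
The two sides have total masses $1/\lambda$ and $1/\lambda_a$. Hence $G_\lambda^ah\to G_\lambda^\infty h$ uniformly for $h\in B$, which justifies the notation.

If $u=G_\lambda^\infty h$ and $W=h/u-\lambda$, then $u$ is symmetric and
\begin{equation}
\Pi W=1-\frac{\Pi\alpha u}{u}.
\label{eq:W}
\end{equation}
Conversely, any symmetric $u\in B_+$ and $W\in B$ satisfying (\ref{eq:W}) arise in this way, from $h=(\lambda+W)u$ with $\lambda$ large. We may add $\phi-\Pi\phi$ to $W$ for any $\phi\in B$. Thus $I^\infty(\nu)=\infty$ unless $\nu\Pi=\nu$, that is, unless $\nu$ is balanced. For balanced $\nu$ we obtain (\ref{eq:jumprate}).

\subsubsection{Parts (a) and (d)}

By (\ref{eq:dom}) and (\ref{eq:JI}),
\[
J_{\lambda G_\lambda^a}(\nu)\leq\log(\lambda_a/\lambda)+I^\infty(\nu)/\lambda_a.
\]
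Proposition \ref{prop:lower} therefore gives (\ref{eq:lower}) with $I^\infty$. Next let $h$ and $W$ be as above, and put $u_a\doteq G_\lambda^ah$ and $W_a\doteq h/u_a-\lambda$. The process $u_a(\bX^a(t))\exp\int_0^tW_a(\bX^a(s))\,ds$ is a martingale, so $E_{\bx}e^{T\eta_T^a(W_a)}\leq\sup h/\inf h$. Since $W_a\to W$ uniformly, for any initial distribution we have
\begin{equation}
\bar\Lambda(W)\leq0\quad\text{for all $W$ satisfying (\ref{eq:W})}.
\label{eq:Wbound}
\end{equation}
Hence $\bar\Lambda^*\geq I^\infty$, and (a) follows.

By (\ref{eq:jumprate}), $I^\infty\leq1$ on balanced measures. If the support of $\mu$ is not compact, conditioning $\mu$ on the complements of symmetric compact sets shows that these measures are not tight. Lemma \ref{lem:combine}(d) then gives (d).

\subsubsection{Parts (b) and (c)}

By Lemma \ref{lem:combine}(b) we must show that $\bar\Lambda\leq\Lambda^\infty$. Suppose first that $\alpha$ is reversible. The bounded self-adjoint operator $A\doteq\cL^0+\phi-\Lambda^\infty(\phi)$ satisfies $\langle\Pi f,A\Pi f\rangle\leq0$. If $\|f\|=1$ and $s\doteq\|f-\Pi f\|$, then
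\[
\langle f,(A+a\cQ)f\rangle\leq2\|A\|s-cas^2\leq\|A\|^2/(ca).
\]
Thus $\Lambda^a(\phi)\leq\Lambda^\infty(\phi)+C/a$, and (\ref{eq:fk}) applies.

Suppose next that $\alpha(\bx,\cdot)\leq C\mu$. By adding constants, it suffices to show that $\Lambda^\infty(\phi)<0$ implies $\bar\Lambda(\phi)\leq0$. Since $I^\infty\leq1$ on balanced measures, $q\doteq1-\Pi\phi\geq-\Lambda^\infty(\phi)>0$ almost everywhere. After changing $\phi$ on a symmetric null set this holds everywhere. The positive operator $M\doteq q^{-1}\Pi\alpha\Pi$ has a bounded density with respect to $\mu$. It is therefore compact and maps $L^2(\mu)$ boundedly into $B$. We claim that its spectral radius $r$ is less than one.

If $r\geq1$, the Krein--Rutman theorem gives nonzero symmetric functions $u,v\geq0$ with $Mu=ru$ and $M^*v=rv$. The symmetric set $\{u=0\}$ is invariant under $\alpha$, so it is null by ergodicity. Normalize so that $\nu\doteq q^{-1}uv\,\mu$ is a probability measure. It is balanced. The measure $\gamma(d\bx,d\by)\doteq v(\bx)\mu(d\bx)M(\bx,d\by)u(\by)$ has both marginals equal to $ruv\,\mu$. For symmetric $g\in B_+$, the function $\log(g/u)$ is integrable with respect to $uv\,\mu$ because $u$ is bounded. Jensen's inequality then gives
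\[
\int\frac{\alpha g}{g}\,d\nu=\iint\frac{(g/u)(\by)}{(g/u)(\bx)}\,\gamma(d\bx,d\by)\geq r\mu(uv)\geq\nu(q).
\]
Hence $I^\infty(\nu)\leq1-\nu(q)=\nu(\phi)$, which contradicts $\Lambda^\infty(\phi)<0$.

Since $r<1$, the series $u\doteq\sum_{k\geq0}M^k1$ converges uniformly to a symmetric element of $B_+$, and $Mu\leq u$. The function $W\doteq\phi-\Pi\phi+1-\Pi\alpha u/u$ satisfies (\ref{eq:W}) and $W\geq\phi$. Now (\ref{eq:Wbound}) gives $\bar\Lambda(\phi)\leq0$, and (b) is proved.

In the setting of (c), $q$ is continuous whenever $\phi$ is. No change on a null set is then needed, and the bound holds from every initial point $\bx$. For the lower bound, the first $\alpha$-jump occurs before time one with probability $1-e^{-1}$. Given the past, it leads to one of the finitely many distributions $\alpha(\bx_\sigma,\cdot)\leq C\mu$, and (\ref{eq:lower}) holds for each of them. Shifting the time interval by at most one changes $\eta_T^a(\phi)$ by at most $2\|\phi\|_\infty/T$. Hence (\ref{eq:lower}) holds from $\bx$.

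\subsection{A spectral criterion}

The next proposition combines collectively compact convergence \cite{ans} with the principal eigenvalue approach to large deviations (see, e.g., \cite{konmey,wu}). We use two standard facts. First, if a positive irreducible compact operator on $L^2(\mu)$ has spectral radius $r>0$, then $r$ is an algebraically simple eigenvalue, with strictly positive right and left eigenfunctions \cite[Section V.5]{sch}. Second, an isolated simple eigenvalue and its spectral projection persist under perturbations of small norm, and depend analytically on them \cite[Sections IV.3 and VII.1]{kat}.

\begin{proposition}
\label{prop:spec}
Assume that the following hold whenever $a_n\to\infty$.
\begin{enumerate}
\item[{\rm(i)}] If $\{f_n\}$ is bounded in $L^2(\mu)$, and so is either $\{\cL^{a_n}f_n\}$ or $\{(\cL^{a_n})^*f_n\}$, then $\{f_n\}$ is relatively compact.
\item[{\rm(ii)}] If $f_n\to f$ and $\cL^{a_n}f_n\to0$ in $L^2(\mu)$, then $f$ is constant.
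\end{enumerate}
Then the conclusion of Theorem {\rm\ref{thm:sector}(a)} holds.
\end{proposition}

\begin{proof}
\emph{Convergence of resolvents.} Pass to a subsequence along which $G_\lambda^{a_n}$ has a limit $G_\lambda$ in the weak operator topology for all rational $\lambda>0$. By the resolvent identity this holds for all $\lambda>0$. By (i), the resolvents and their adjoints converge strongly. If $h_n\to h$ weakly, it follows that $G_\lambda^{a_n}h_n\to G_\lambda h$ weakly, and by (i) strongly. Given a bounded sequence $h_j$, choose $n_j\to\infty$ with $\|(G_\lambda^{a_{n_j}}-G_\lambda)h_j\|\to0$. Then (i) shows that $\{G_\lambda h_j\}$ is relatively compact, so $G_\lambda$ is compact. Consequently $(G_\lambda^{a_n}-G_\lambda)h_n\to0$ for every bounded sequence $h_n$, which is convergence in norm.

If $\lambda G_\lambda f=f$, then (ii), applied to $f_n=\lambda G_\lambda^{a_n}f$, shows that $f$ is constant. The $\mu$-preserving Markov operator $\lambda G_\lambda$ is therefore irreducible.

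\emph{Principal eigenvalues.} Let $\phi\in B$, $\lambda>\|\phi\|_\infty$ and $P_t^n\doteq e^{t(\cL^{a_n}+\phi)}$. Then
\[
M_n\doteq\int_0^\infty e^{-\lambda t}P_t^n\,dt=(1-G_\lambda^{a_n}\phi)^{-1}G_\lambda^{a_n}
\ \longrightarrow\ M\doteq(1-G_\lambda\phi)^{-1}G_\lambda
\]
in norm. The operator $M$ is compact and dominates $G_{\lambda+\|\phi\|_\infty}$ on nonnegative functions. Hence it is irreducible, and its spectral radius $r$ is positive. Let $u,v>0$ be its right and left eigenfunctions.

The spectral radius $r_n$ of $M_n$ tends to $r$, by upper semicontinuity of the spectrum and persistence of the eigenvalue $r$. Since $M_n$ is positive, $r_n$ belongs to its spectrum, so for large $n$ it is the perturbed simple eigenvalue. Its spectral projection $\lim_{s\downarrow r_n}(s-r_n)(s-M_n)^{-1}$ is positive. We thus obtain nonnegative right and left eigenfunctions $u_n\to u$ and $v_n\to v$. They are eigenfunctions of $P_t^n$ and of its adjoint with eigenvalue $e^{t\ell_n(\phi)}$, where
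\[
\ell_n(\phi)\doteq\lambda-1/r_n\ \longrightarrow\ \ell(\phi)\doteq\lambda-1/r.
\]

\emph{Exponential moments.} We claim that for every $T_n\to\infty$,
\begin{equation}
\frac1{T_n}\log Ee^{T_n\eta_{T_n}^{a_n}(\phi)}=\frac1{T_n}\log\beta(P_{T_n}^n1)\ \longrightarrow\ \ell(\phi).
\label{eq:pressure}
\end{equation}
If $\ell(\phi)<s<\lambda$, then $(\lambda-s)r<1$, and so
\[
\int_0^\infty e^{-st}P_t^n\,dt=\sum_{k\geq0}(\lambda-s)^kM_n^{k+1}
\]
is bounded in norm, uniformly for large $n$. Since $P_T^n1\leq e^{\|\phi\|_\infty}P_t^n1$ for $t\in[T,T+1]$, we get $\|P_T^n1\|\leq Ce^{sT}$. For the other direction let $\theta_n\doteq(d\beta/d\mu)\wedge v_n$. For $k>0$,
\begin{align*}
k\beta(P_T^n1)&\geq\langle\theta_n,P_T^n(u_n\wedge k)\rangle
\geq\langle\theta_n,P_T^nu_n\rangle-\langle v_n,P_T^n(u_n-k)^+\rangle\\
&=e^{T\ell_n(\phi)}\big[\langle\theta_n,u_n\rangle-\langle v_n,(u_n-k)^+\rangle\big].
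\end{align*}
The bracket has a positive limit when $k$ is large. This proves (\ref{eq:pressure}).

The function $\ell$ is differentiable on finite dimensional subspaces of $B$, because $r$ is a simple eigenvalue. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{demzei} thus gives (\ref{eq:lower}) with rate $\ell^*(\nu)\doteq\sup_\phi[\nu(\phi)-\ell(\phi)]$. If $\phi=k1_{A_j}$ with $A_j\downarrow\emptyset$, then the operators $G_\lambda\phi$ tend to zero in norm, since $G_\lambda$ is compact. Hence $\ell(k1_{A_j})\to0$, and Lemma \ref{lem:combine}(c) gives the full LDP with rate $\ell^*$.

\emph{Identification of the rate.} Let $I$ be defined by (\ref{eq:rate}) with $G_\lambda$, and let $\nu\ll\mu$. Suppose that $h\in B_+$, $u=G_sh$ and $W=h/u-s$. The resolvent identity gives $u=G_\lambda((\lambda+W)u)$ for every $\lambda$. Thus $u=\lambda Mu$, where $M$ is formed with $\phi=W$. Pairing with $v$ gives $r=1/\lambda$, so $\ell(W)=0$. Hence $\ell^*\geq I$.

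Conversely, suppose that $\ell(\phi)=0$, as can be arranged by adding a constant. The eigenfunction $u$ then satisfies $u=G_\lambda h$ with $h\doteq(\lambda+\phi)u$. The functions $h_k\doteq(h\wedge k)+1/k$ belong to $B_+$, and $G_\lambda h_k\leq u+1/(k\lambda)$. By Fatou's lemma, $I(\nu)\geq\nu(h/u)-\lambda=\nu(\phi)$. Hence $I\geq\ell^*$.
\end{proof}

If all subsequential limits of the resolvents coincide, then $G_\lambda^\infty$ exists, and the proposition gives the full LDP with rate $I^\infty$ for every $a_T\to\infty$.

\subsection{Proofs of Theorems \ref{thm:hot} and \ref{thm:sector}}

Both proofs use symmetry to transfer an estimate in the last variable to all variables. Let $D\doteq\{x\in S:V(x)\leq\rho\}$. On $D^K$ the measure $\mu$ is comparable, with constants depending on $\rho$, to the permutation invariant measure $\mu_K^{\otimes K}$. If $\bx\notin D^K$, then its rearrangement in order of increasing energy has weight at least $1/K!$, and its last coordinate lies outside $D$. Hence $\Pi1_{\{x_K\notin D\}}\geq1/K!$ off $D^K$, and for symmetric $F$,
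\begin{equation}
\int_{S^K\setminus D^K}F^2d\mu\leq K!\int_{\{x_K\notin D\}}F^2d\mu.
\label{eq:tail}
\end{equation}

\subsubsection{The reversible case}

We have $\cE^0(f)=\sum_i\int\cE_i(f)\,d\mu$, where $\cE_i$ acts in the $i$th variable. A symmetric function with $\cE^0(f)=0$ does not depend on $x_K$, and so is constant. Thus the model is ergodic. By Theorem \ref{thm:rev}(c) with one temperature, the full LDP for the $K$th replica is equivalent to the existence of $\varepsilon(\delta)$, tending to zero with $\delta$, such that
\begin{equation}
\int_Ag^2d\mu_K\leq\varepsilon(\delta)\big[\mu_K(g^2)+\cE_K(g)\big]\quad\text{whenever }\mu_K(A)\leq\delta.
\label{eq:uiK}
\end{equation}

Assume (\ref{eq:uiK}). Let $f_n$ satisfy the bound in (\ref{eq:ui}), and let $F_n\doteq\Pi f_n$. Then $\|f_n-F_n\|\to0$ by (\ref{eq:doeblin}). It suffices to show that $\int_{A_n}F_n^2d\mu\to0$ whenever $\mu(A_n)\to0$.

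Call a subset of $S^K$ \emph{$(j,\delta)$-thin} if all its sections in the $j$th variable have $\mu_K$-measure at most $\delta$. Applying (\ref{eq:uiK}) to the sections of $f_n$, we see that the integral of $F_n^2$ over a $(K,\delta)$-thin set is at most $C\varepsilon(\delta)+o(1)$. By (\ref{eq:tail}), the contribution from outside $D^K$ is therefore small when $\rho$ and $n$ are large. For fixed $\rho$ and any $j$, symmetry shows that the integral of $F_n^2$ over a $(j,\delta)$-thin subset of $D^K$ is at most $C_\rho\varepsilon(\delta)+o(1)$.

For large $n$ we have $\mu_K^{\otimes K}(A_n)\leq\delta^K$. Let $m_j(x_1,\ldots,x_j)$ be the integral of $1_{A_n}$ over the last $K-j$ variables with respect to $\mu_K$. Then $m_0\leq\delta^K$, and $m_K=1$ on $A_n$. Hence $A_n$ is covered by the sets
\[
\{m_{j-1}\leq\delta^{K-j+1},\ m_j\geq\delta^{K-j}\},\qquad j=1,\ldots,K.
\]
The $j$th of these is $(j,\delta)$-thin by Markov's inequality. Letting $n\to\infty$, $\delta\to0$ and $\rho\to\infty$, in this order, proves (\ref{eq:ui}).

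For the converse, let $g_n\geq0$ have $\mu_K(g_n^2)+\cE_K(g_n)$ bounded, and put
\begin{equation}
f_n(\bx)\doteq g_n(x_1)+\cdots+g_n(x_K).
\label{eq:sum}
\end{equation}
Since $V$ is bounded below, $\mu_i\leq C\mu_K$. Together with $\cE_i\leq C\cE_K$, this shows that $\|f_n\|^2+\cE^\infty(f_n)$ is bounded. As $f_n(\bx)\geq g_n(x_K)$, condition (\ref{eq:ui}) implies that $\{g_n^2\}$ is uniformly $\mu_K$-integrable. This gives (\ref{eq:uiK}) and completes the proof of Theorem \ref{thm:hot}.

\subsubsection{The nonreversible case}

Let $\mathsf{P}_N$ be the orthogonal projection onto the span of $e_0,\ldots,e_{N-1}$, acting in the last variable. (If the basis is finite, then $\mathsf{P}_N=1$ for large $N$, and we extend $\kappa_N$ to tend to infinity.) By (\ref{eq:hot}), $\cL_K+\kappa_N(1-\mathsf{P}_N)$ is dissipative. As a bounded perturbation of a generator, it therefore generates a contraction semigroup. Taking the tensor product with the semigroups of the other replicas, and using (\ref{eq:doeblin}), we find
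\begin{equation}
\langle f,-\cL^af\rangle\geq\kappa_N\|f-\mathsf{P}_Nf\|^2+ca\|f-\Pi f\|^2.
\label{eq:energy}
\end{equation}
The adjoint semigroup is also contractive, so the same holds for $(\cL^a)^*$.

We check the hypotheses of Proposition \ref{prop:spec}. In (ii), inequality (\ref{eq:energy}) with $N=1$ shows that $f$ is symmetric and independent of $x_K$, hence constant. In (i), let $F_n\doteq\Pi f_n$. Then
\[
\|f_n-F_n\|\to0,\qquad\limsup_n\|F_n-\mathsf{P}_NF_n\|\leq C\kappa_N^{-1/2}.
\]
For fixed $N$ the operator $1_{\{x_K\notin D\}}\mathsf{P}_N$ tends to zero in norm as $\rho\to\infty$. By (\ref{eq:tail}), it is thus enough to prove relative compactness of $\{F_n\}$ in $L^2(D^K,\mu_K^{\otimes K})$ for fixed $\rho$.

In that space, let $\mathsf{P}^{(j)}$ be the orthogonal projection, in the $j$th variable, onto the span of the restrictions of $e_0,\ldots,e_{N-1}$ to $D$. The distance from $F_n$ to $\mathsf{P}^{(K)}F_n$ is at most $C_\rho\kappa_N^{-1/2}+o(1)$. By symmetry the same is true for each $\mathsf{P}^{(j)}$. Hence $F_n$ is within $KC_\rho\kappa_N^{-1/2}+o(1)$ of the range of $\mathsf{P}^{(1)}\cdots\mathsf{P}^{(K)}$, which is finite dimensional. This proves (i), and with it Theorem \ref{thm:sector}(a).

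Under the hypothesis of (b), $\cL^0$ also satisfies the sector condition. This follows by integrating over the other variables on the algebraic tensor product of the domains, which is a core. The form $\langle-\cL^0f,g\rangle$ therefore has a closure $\cE$, which is continuous on its domain $\mathcal{D}$ in the Hilbert norm $(\|f\|^2+\cE(f,f))^{1/2}$ \cite[Section VI.1]{kat}. The functions $G_\lambda^ah$ are bounded in $\mathcal{D}$. Since $\cQ$ annihilates symmetric functions, any limit point $f$ is a symmetric element of $\mathcal{D}$ with
\[
\lambda\langle f,g\rangle+\cE(f,g)=\langle h,g\rangle\quad\text{for all symmetric }g\in\mathcal{D}.
\]
Testing the difference of two solutions against itself shows that $f$ is unique. Thus all subsequential limits coincide, which proves (b).

\subsection{Proof of Theorem \ref{thm:diff}}

Suppose first that the process starts from $\beta$. If $\cL_K$ has discrete spectrum, then $H^1(\mu_K)$ is compactly embedded in $L^2(\mu_K)$. Hence (\ref{eq:uiK}) holds and Theorem \ref{thm:hot} applies.

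Otherwise there is an orthonormal sequence in $L^2(\mu_K)$ that is bounded in $H^1(\mu_K)$. By Rellich's theorem it tends to zero locally in $L^2$. Using cutoffs and absolute values, we obtain $g_n\geq0$ that vanish on $\{|x|\leq n\}$, with $\mu_K(g_n^2)=1$ and $\cE_K(g_n)\leq C$. Define $f_n$ by (\ref{eq:sum}). The measures $f_n^2\mu/\|f_n\|^2$ lie in a level set of $I^\infty$ and are not tight. By Lemma \ref{lem:combine}(d), no LDP with compact level sets holds in the weak topology.

The initial distribution entered these arguments only through (\ref{eq:lower}) and (\ref{eq:fk}). It remains to prove both from a point $\bx$. Fix $r\geq|\bx|\vee1$, and let $\mathbb{B}$ be the open ball of radius $r+1$ about the origin in $\mathbb{R}^{dK}$. We use two estimates that are uniform in $a$ and in $t\in(0,1]$.

First, $|\bX^a|^2$ is unchanged by swaps, and inside $\mathbb{B}$ it has bounded drift and diffusion coefficients. If $r\leq s<s'\leq r+1$, the probability of passing from $\{|\by|\leq s\}$ to $\{|\by|=s'\}$ by time $t$ is therefore at most $C\sqrt t/(s'-s)$.

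Second, the process killed on leaving $\mathbb{B}$ has Dirichlet form $\cE^a\geq\cE^0$ on $H_0^1(\mathbb{B})$. It thus satisfies Nash's inequality uniformly in $a$, and its semigroup has norm at most $Ct^{-dK/4}$ from $L^2$ to $L^\infty$ \cite[Section 2.4]{dav}. This bound holds at every starting point, because the transition probabilities are absolutely continuous.

Let $\Psi\doteq e^{T(\cL^a+\phi)}1$, that is, $\Psi(\by)=E_{\by}e^{T\eta_T^a(\phi)}$, and let $\omega(s)\doteq\sup_{|\by|\leq s}\Psi(\by)<\infty$. For a stopping time $\zeta\leq1$, the strong Markov property gives $\Psi(\by)\leq e^{2\|\phi\|_\infty}E_{\by}\Psi(\bX^a(\zeta))$. Stopping at time $t$ or on reaching radius $s'$, we obtain
\[
\omega(s)\leq Ct^{-dK/4}\|\Psi\|+\frac{C\sqrt t}{s'-s}\,\omega(s').
\]
If $t$ is a small multiple of $(s'-s)^2$, this reads
\[
\omega(s)\leq C(s'-s)^{-dK/2}\|\Psi\|+\tfrac12\omega(s').
\]
Iterate along $s_j=r+1-\gamma^j$, where $\gamma<1$ and $\gamma^{dK/2}>1/2$. The result is $\Psi(\bx)\leq C\|\Psi\|\leq Ce^{T\Lambda^a(\phi)}$, with $C$ independent of $a$ and $T$. This is the bound (\ref{eq:fk}).

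For the lower bound, fix $t$ so small that the killed process started at $\bx$ survives to time $t$ with probability at least $1/2$. Its density at time $t/2$ is bounded in $L^2(\mu)$. By the spectral theorem, its density at time $t$ has bounded energy $\cE^a$, and so is bounded in $H_0^1(\mathbb{B})$. By Rellich's theorem, the laws at time $t$ conditioned on survival are relatively compact in total variation, with absolutely continuous limits. Proposition \ref{prop:lower}, applied along subsequences to the process after time $t$, gives (\ref{eq:lower}).

\subsection{Proof of Theorem \ref{thm:kin}}

Smooth functions of compact support form a core for $\cL^0$ (see \cite[Section 5.2]{helnie}; the proof is the cutoff argument used below). Hence on the domain of $\cL^0$,
\begin{equation}
\langle f,-\cL^af\rangle\geq\sum_i\tau_i\|\nabla_{p_i}f\|^2+ca\|f-\Pi f\|^2.
\label{eq:kinenergy}
\end{equation}
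We check the hypotheses of Proposition \ref{prop:spec}. Reversing the momenta turns $\cL^a$ into its adjoint, so in (i) we may assume that $\cL^{a_n}f_n$ is bounded. Then $\nabla_{\bp}f_n$ is bounded and $f_n-\Pi f_n\to0$. Gaussian integration by parts shows that $|\bp|f_n$ is bounded in $L^2(\mu)$. It therefore suffices to prove relative compactness of $g_n\doteq\chi(\bp)\Pi f_n$ for smooth $\chi$ of compact support.

The weights $w$ are smooth, so $g_n$ is bounded in $L^2_{\bq}H^1_{\bp}$. Since $\Pi\cQ=0$, the functions $\Pi\cL^0f_n$ are bounded in $L^2(\mu)$. The operator $\bp\cdot\nabla_{\bq}$ commutes with permutations, so its commutator with $\Pi$ is locally bounded on $L^2$. All other terms of $\cL^0f_n$ are locally bounded in $L^2_{\bq}H^{-1}_{\bp}$. Thus $\bp\cdot\nabla_{\bq}g_n$ is bounded in $L^2_{\bq}H^{-1}_{\bp}$.

We conclude by the splitting used in velocity averaging \cite{glps}. Let $\hat g(\bp)$ be the Fourier coefficient of $g_n$ in $\bq$ of index $k\neq0$, and let $s\doteq k\cdot\bp/|k|$. For $\delta\in(0,1)$, multiply $|\hat g|^2$ by
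\[
1=\frac{\delta^2}{\delta^2+s^2}+\frac{k\cdot\bp}{|k|}\,\frac{s}{\delta^2+s^2}
\]
and integrate. Using the trace inequality on the hyperplanes of constant $s$ for the first term, we get
\[
\|\hat g\|_{L^2}^2\leq C\delta\|\hat g\|_{H^1}^2+\frac{C}{\delta^2|k|}\,\|(k\cdot\bp)\hat g\|_{H^{-1}}\|\hat g\|_{H^1}.
\]
The sum over $|k|\geq N$ is at most $C\delta+C/(\delta^2N)$, uniformly in $n$. Each of the remaining coefficients is relatively compact by Rellich's theorem. This proves (i).

On symmetric functions, $\Pi\cL^0$ acts as the differential operator
\[
\bar\cL\doteq\sum_i\big[p_i\cdot\nabla_{q_i}-(\nabla U(q_i)+p_i)\cdot\nabla_{p_i}+\bar\tau_i(\bx)\Delta_{p_i}\big],
\]
where $\bar\tau_i(\bx)\doteq\sum_\sigma w(\bx_\sigma)\tau_{\sigma^{-1}(i)}$ is smooth and lies in $[\tau_1,\tau_K]$. In (ii), $f$ is symmetric and independent of $\bp$ by (\ref{eq:kinenergy}), and $\bar\cL f=0$ in distributions. Hence $\bp\cdot\nabla_{\bq}f=0$, and $f$ is constant.

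Finally, any limit point of $G_\lambda^ah$ is a symmetric $L^2(\mu)$ solution of $\lambda f-\bar\cL f=\Pi h$ in distributions. Let $f$ be the difference of two such solutions. The momentum derivatives and their brackets with the drift span all directions, so $f$ is smooth by H\"ormander's theorem \cite{hor}. Let $\chi\doteq\chi_0(\rho^{-1}\sum_iV(x_i))$, where $\chi_0$ is a smooth cutoff equal to one near zero. Then $\chi$ is symmetric and is conserved by the Hamiltonian part of $\cL^0$. Integration by parts gives
\[
\lambda\|\chi f\|^2=\langle\chi^2f,\cL^0f\rangle\leq\sum_i\tau_i\|f\nabla_{p_i}\chi\|^2\leq\frac{C}{\rho}\|f\|^2.
\]
Letting $\rho\to\infty$ shows that $f=0$. Thus all subsequential limits coincide.

\subsection{Proof of Theorem \ref{thm:counter}}

Condition (\ref{eq:hot}) holds for the Laplacian. Hence Proposition \ref{prop:spec} applies along a subsequence of $a=r_j$ and along a subsequence of $a=r_j^2$. Let $\phi(\bx)\doteq\cos y_2$. We show that the two limits $s\mapsto\ell(s\phi)$ in (\ref{eq:pressure}) are different. The two rate functions are then different, which rules out a local LDP. Since $\phi$ is continuous, Varadhan's lemma also rules out an LDP in the weak topology.

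The operators $M_n$ formed with $s\phi$ converge in norm, uniformly for $s$ in a complex disc about zero. The eigenvalues $\ell_n(s\phi)$ are therefore analytic in a fixed disc, and converge together with their derivatives. Since $\mu(\phi)=0$, expanding the eigenvalue equation to second order shows that the second derivative at $s=0$ is
\[
\sigma_a^2\doteq2\langle\phi,f\rangle,\qquad\text{where }-\cL^af=\phi.
\]
It suffices to prove that $\sigma_a^2\to0$ along $a=r_j$, while $\sigma_a^2$ is bounded away from zero along $a=r_j^2$.

Integrals and norms below refer to normalized Lebesgue measure on $\mathbb{T}$. Let $\zeta$ be exponential with mean $1/a$, and set
\[
\delta_t(z)\doteq\psi(z+t)-\psi(z),\qquad\Theta_th(z)\doteq e^{i\delta_t(z)}h(z+t).
\]
Each $\Theta_t$ is unitary. By the Lax--Milgram theorem there is a complex valued $h\in H^2(\mathbb{T})$ with
\begin{equation}
h-h''+aE[h-\Theta_\zeta h]=1.
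\label{eq:cell}
\end{equation}
Put $f_2(y,z)\doteq e^{iy}h(z)$ and $f_1\doteq a(a-\cL_1)^{-1}f_2=e^{iy}E\Theta_\zeta h$. Then
\[
-\cL_1f_1+a(f_1-f_2)=0,\qquad-\Delta f_2+a(f_2-f_1)=e^{iy}.
\]
Hence $f=\mathrm{Re}\,[f_1(x_1)+f_2(x_2)]$ solves $-\cL^af=\phi$. Testing (\ref{eq:cell}) against $h$ gives
\begin{equation}
\sigma_a^2=\mathrm{Re}\int h=\|h\|_{H^1}^2+\frac a2E\|h-\Theta_\zeta h\|^2.
\label{eq:var}
\end{equation}
In particular $\|h\|_{H^1}\leq1$ and $\sigma_a^2\leq\|h\|\leq1$.

\subsubsection{The case $a=r_j$}

Since $\|h(\cdot+t)-h\|\leq t\|h'\|$, (\ref{eq:var}) implies
\[
aE\|(1-e^{i\delta_\zeta})h\|^2\leq C.
\]
Because $r_{j+1}=r_j^4$, uniformly in $z$ and in $s\in[1,2]$ we have
\[
\delta_{s/a}(z)=r_j^{-1/4}\big[\cos(r_jz+s)-\cos(r_jz)+o(1)\big].
\]
The integral $\int_1^2[\cos(\xi+s)-\cos\xi]^2ds$ is bounded away from zero in $\xi$. Restricting the expectation to $a\zeta\in[1,2]$, we obtain $r_j^{1/2}\|h\|^2\leq C$ for large $j$. Thus $\sigma_a^2\to0$.

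\subsubsection{The case $a=r_j^2$}

By Parseval's identity,
\[
aE\|\delta_{-\zeta}\|^2=\sum_{l\geq1}\frac{a\,r_l^{3/2}}{a^2+r_l^2}
\leq\frac1a\sum_{l\leq j}r_l^{3/2}+a\sum_{l>j}r_l^{-1/2}\leq C.
\]
Integrating (\ref{eq:cell}) and changing variables gives
\[
1=\int h+aE\int h\,(1-e^{-i\delta_{-\zeta}}).
\]
Now $|1-e^{-is}-is|\leq s^2/2$ for real $s$, and
\[
\Big|\int h\,\delta_{-t}\Big|=\Big|\int\psi\,[h(\cdot+t)-h]\Big|\leq t\|\psi\|\,\|h'\|.
\]
Therefore $1\leq\|h\|+\|\psi\|\,\|h'\|+C\|h\|_\infty\leq C\|h\|_{H^1}$. By (\ref{eq:var}), $\sigma_a^2$ is bounded away from zero. This completes the proof.

\begin{thebibliography}{99}

\bibitem{ans} {\sc P.~M. Anselone}, {\em Collectively Compact Operator Approximation Theory and Applications to Integral Equations}, Prentice-Hall, Englewood Cliffs, NJ, 1971.

\bibitem{chen} {\sc Y.~Chen, J.~Chen, J.~Dong, J.~Peng, and Z.~Wang}, {\em Accelerating nonconvex learning via replica exchange Langevin diffusion}, arXiv:2007.01990.

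\bibitem{dav} {\sc E.~B. Davies}, {\em Heat Kernels and Spectral Theory}, Cambridge University Press, Cambridge, 1989.

\bibitem{demzei} {\sc A.~Dembo and O.~Zeitouni}, {\em Large Deviations Techniques and Applications}, 2nd ed., Springer, New York, 1998.

\bibitem{diamul} {\sc J.~J. D\'{\i}az-P\'erez and R.~Mulet}, {\em Swapping and switching for Markov processes: symmetrisation and fast-exchange limits}, arXiv:2607.14266.

\bibitem{doldupnyq} {\sc J.~D. Doll, P.~Dupuis, and P.~Nyquist}, {\em A large deviations analysis of certain qualitative properties of parallel tempering and infinite swapping algorithms}, Appl. Math. Optim., 78 (2018), pp.~103--144.

\bibitem{donvar1} {\sc M.~D. Donsker and S.~R.~S. Varadhan}, {\em Asymptotic evaluation of certain Markov process expectations for large time, I}, Comm. Pure Appl. Math., 28 (1975), pp.~1--47.

\bibitem{donvar3} {\sc M.~D. Donsker and S.~R.~S. Varadhan}, {\em Asymptotic evaluation of certain Markov process expectations for large time, III}, Comm. Pure Appl. Math., 29 (1976), pp.~389--461.

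\bibitem{dupell} {\sc P.~Dupuis and R.~S. Ellis}, {\em A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, New York, 1997.

\bibitem{dupliu} {\sc P.~Dupuis and Y.~Liu}, {\em On the large deviation rate function for the empirical measures of reversible jump Markov processes}, Ann. Probab., 43 (2015), pp.~1121--1156.

\bibitem{dlpd} {\sc P.~Dupuis, Y.~Liu, N.~Plattner, and J.~D. Doll}, {\em On the infinite swapping limit for parallel tempering}, Multiscale Model. Simul., 10 (2012), pp.~986--1022. Numbering refers to arXiv:1110.4984.

\bibitem{gey} {\sc C.~J. Geyer}, {\em Markov chain Monte Carlo maximum likelihood}, in Computing Science and Statistics: Proceedings of the 23rd Symposium on the Interface, 1991, pp.~156--163.

\bibitem{glps} {\sc F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis}, {\em Regularity of the moments of the solution of a transport equation}, J. Funct. Anal., 76 (1988), pp.~110--125.

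\bibitem{helnie} {\sc B.~Helffer and F.~Nier}, {\em Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators and Witten Laplacians}, Lecture Notes in Math. 1862, Springer, Berlin, 2005.

\bibitem{hor} {\sc L.~H\"ormander}, {\em Hypoelliptic second order differential equations}, Acta Math., 119 (1967), pp.~147--171.

\bibitem{jaikry} {\sc N.~Jain and N.~Krylov}, {\em Large deviations for occupation times of Markov processes with $L_2$ semigroups}, Ann. Probab., 36 (2008), pp.~1611--1641.

\bibitem{kat} {\sc T.~Kato}, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{konmey} {\sc I.~Kontoyiannis and S.~P. Meyn}, {\em Large deviations asymptotics and the spectral theory of multiplicatively regular Markov processes}, Electron. J. Probab., 10 (2005), pp.~61--123.

\bibitem{luvan} {\sc J.~Lu and E.~Vanden-Eijnden}, {\em Methodological and computational aspects of parallel tempering methods in the infinite swapping limit}, J. Stat. Phys., 174 (2019), pp.~715--733.

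\bibitem{reyspi} {\sc L.~Rey-Bellet and K.~Spiliopoulos}, {\em Irreversible Langevin samplers and variance reduction: a large deviations approach}, Nonlinearity, 28 (2015), pp.~2081--2103.

\bibitem{sch} {\sc H.~H. Schaefer}, {\em Banach Lattices and Positive Operators}, Springer, Berlin, 1974.

\bibitem{swewan} {\sc R.~H. Swendsen and J.-S. Wang}, {\em Replica Monte Carlo simulation of spin-glasses}, Phys. Rev. Lett., 57 (1986), pp.~2607--2609.

\bibitem{wu} {\sc L.~Wu}, {\em Uniformly integrable operators and large deviations for Markov processes}, J. Funct. Anal., 172 (2000), pp.~301--376.

\end{thebibliography}

\end{document}
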